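\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{reciprocity}{Reciprocity Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{}

\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\E}{\mathsf E}
\newcommand{\F}{\mathbf F}
\newcommand{\TF}{\mathbf{TF}}
\newcommand{\Mb}{\overline M}
\newcommand{\Jb}{\overline J}
\newcommand{\pref}[1]{(\ref{#1})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A non-Abelian Fourier transform and reciprocity for Higgs moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

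\begin{abstract}
We study the Fourier transform of Higgs bundles on a curve of genus at
least $2$, with the Jacobian replaced by a compactified moduli space $\Mb$
of Higgs bundles of rank $n\geq2$ and fixed determinant. Apart from three
cases of small rank and genus, we show that the transform is fully
faithful, determine its essential image, and prove that it preserves and
reflects stability. The main result is that every moduli space of stable
Higgs bundles on the curve is an open and closed part of a moduli space of
stable sheaves on $\Mb$ that are flat at infinity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Higgs bundle on a compact Riemann surface $X$ is a holomorphic vector
bundle $E$ with a map $\theta\colon E\to E\otimes K$, where $K$ is the
canonical bundle. By the theorems of Hitchin \cite{Hi} and Simpson
\cite{Si}, the stable ones are the irreducible solutions of a
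two-dimensional reduction of the self-duality equations.

The Nahm transform and its algebraic counterpart, the Fourier--Mukai
transform, are useful above all because they identify one moduli space with
another. This is the case for instantons on dual four-tori (Mukai
\cite{Mu}, Braam--van Baal \cite{BvB}) and for singular Higgs bundles on an
elliptic curve (Jardim \cite{Ja}).

In genus $g\geq2$, Bonsdorff \cite{Bo}, following an idea of Hitchin
\cite{HiD}, twisted a stable Higgs bundle of degree $0$ by all Higgs line
bundles of degree $0$. He obtained a vector bundle on the product of the
Jacobian with $\mathbf P^g$ and proved that it determines the Higgs bundle.
Its natural connection was studied in \cite{Bo2,FrJ}. This transform does
not identify moduli spaces: tensoring it with a general line bundle of
degree $0$ on the Jacobian gives a deformation which is no longer a
transform.

We show that moduli spaces are identified when the twisting is
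non-Abelian. Fix coprime integers $n\geq2$ and $d$ with
\[
(n-1)(g-1)\geq3 .
\]
This excludes only $(n,g)=(2,2),(2,3),(3,2)$. Let $M$ be the moduli space
of stable trace-free Higgs bundles $(F,\varphi)$ of rank $n$ with fixed
determinant of degree $d$. Its standard projective compactification $\Mb$
consists of triples $(F,\varphi,t)$, $t\in\C$, with $(\varphi,t)$ taken up
to scale. The \emph{total Fourier transform} of $\E=(E,\theta)$ is a
reflexive sheaf $\TF(\E)$ on $\Mb$ with general fibre
\[
\mathbf H^1\bigl(X,\;E\otimes F
 \xrightarrow{\;t\theta\otimes1+1\otimes\varphi\;}E\otimes F\otimes K\bigr).
\]
A sheaf on $\Mb$ is \emph{flat at infinity} if, on some smooth Hitchin
fibre in the divisor $t=0$, it is a homogeneous vector bundle up to a fixed
twist. This is an open condition, and it prescribes no asymptotic value.

\begin{reciprocity}[\ref{thm:main}]
Fix $r\geq1$ and $e\in\mathbf Z$. Twist the universal bundle on $X\times M$
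by a line bundle of large degree on $X$. Then, for a suitable polarisation
of $\Mb$, the transform is an isomorphism from the moduli space of stable
Higgs bundles of rank $r$ and degree $e$ onto an open and closed subscheme
of the moduli space of slope-stable sheaves on $\Mb$ that are flat at
infinity.
\end{reciprocity}

Thus any one of these Hitchin spaces has the Hitchin spaces of all ranks
and degrees among its moduli spaces of sheaves. Without twisting the
universal bundle, and for Higgs bundles that need not be semistable, we
also prove the following.
\begin{enumerate}
\item The transform is fully faithful, and its derived version is bijective
on $\Ext^1$ \pref{thm:ext}.
\item Its essential image is characterised by restriction to the divisor at
infinity \pref{thm:image}.
\item $\TF(\E)$ is stable, or semistable, exactly when $\E$ is
\pref{thm:stable}.
\item If $n\geq3$ and the spectral curve of $\E$ is integral, every
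Hermitian metric on the transform has dense projective holonomy
\pref{thm:holonomy}.
\end{enumerate}

The closest earlier work is that of Franco and Jardim \cite{FJ}. They
defined the higher-rank transform in degree $0$ on the uncompactified moduli
space, gave it a hyperholomorphic connection, and described it over the
smooth Hitchin fibres. For bundles without Higgs field, deformations of
universal and Picard bundles were computed by Narasimhan--Ramanan \cite{NR}
and Biswas--Brambila-Paz--Newstead \cite{BBN}; see Lee--Moon \cite{LM} for
the derived statement and Reede--Zhang \cite{RZ} for an analogue on K3
surfaces.

Section 2 factors the transform through an Abel map, as in \cite{Bo}, with
Arinkin's autoduality theorem \cite{Ar} in place of Mukai's. The key point
is that the normal bundle of this Abel map has strictly positive weights for
the scaling action, which is false for the Jacobian of $X$. Section 3 draws
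the consequences. The choice of polarisation follows
Friedman--Morgan--Witten \cite{FMW}, and the holonomy argument uses the idea
of Larsen's alternative \cite{Ka}.

The correspondence proved here is algebraic. We do not prove that it is an
isometry, nor do we classify the other components of the moduli space of
sheaves.

\subsection*{Notation and conventions}
We work over $\C$, with $X,g,n,d$ as above, and put $J=\Pic^0(X)$. A
\emph{graded} sheaf is a $\Gm$-equivariant sheaf. A subscript $k$ denotes
the part of degree $k$, and $\sh G(m)_k=\sh G_{m+k}$. The coordinate $t$ on
$\A^1$ has degree $1$. Pull-backs along projections are usually omitted.

\section{Fourier--Mukai transforms for spectral curves}

\subsection{The Hitchin system}

\begin{para}\label{par:sigma}
Let $\pi\colon S\to X$ be the total space of $K$, with tautological section
$y$. Put
\[
B=\bigoplus_{i=2}^nH^0(X,K^i),\qquad \beta=\dim B=(n^2-1)(g-1).
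\]
For $b\in B$ the spectral curve $C_b\subset S$ is the zero scheme of
\[
\chi_b=y^n+b_2y^{n-2}+\dots+b_n.
\]
Let $\Sigma\subset S\times B$ be the universal spectral curve. It is flat
and projective over $B$, with smooth general fibre. As $K^n$ is globally
generated, $\Sigma$ is an affine bundle over $S$, hence smooth and
irreducible.

Give $y$ degree $1$ and $b_i$ degree $i$. Then $\Sigma$ is the spectrum of a
non-negatively graded $\sh O_X$-algebra $\sh A$. There is no coefficient
$b_1$, and $n\geq2$, so
\[
\sh A_0=\sh O_X,\qquad \sh A_1=K^{-1}y .
\]
Let $B^\circ\subset B$ be the open set of integral curves. A superscript
$\circ$ denotes restriction to $B^\circ$.
\end{para}

\begin{lem}\label{lem:codim}
The complement of $B^\circ$ has codimension at least $5$.
\end{lem}

\begin{proof}
If $C_b$ is not integral, $\chi_b$ is a product of monic polynomials of
positive degrees $a$ and $n-a$, with regular coefficients and opposite
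traces. Monic polynomials of degree $a$ form a space of dimension
$a^2(g-1)+1$. The products therefore have codimension at least
\[
\beta-\bigl((a^2+(n-a)^2)(g-1)+2-g\bigr)=2a(n-a)(g-1)-1\geq5 .\qedhere
\]
\end{proof}

\begin{para}\label{par:moduli}
Let $M'$ be the moduli space of stable trace-free Higgs bundles of rank $n$
and degree $d$. Let $\iota\colon M\to M'$ be the fibre of the smooth map
$\det\colon M'\to\Pic^d(X)$ over a point $\Delta$. We use the following
standard facts.
\begin{enumerate}
\item $M$ is smooth and irreducible of dimension $2\beta$, and the Hitchin
map $h\colon M\to B$ is proper and flat \cite{Ni,Fa}. Its fibres are denoted
by $M_b$.
\item $\Pic(M)\cong\mathbf Z$. Indeed, outside codimension $2$, $M$ is the
cotangent bundle of the moduli space of stable bundles with determinant
$\Delta$ \cite{Fa}, whose Picard group is $\mathbf Z$ \cite{Ra}.
\item There is a graded universal Higgs bundle
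$\varphi\colon\sh U(-1)\to\sh U\otimes K$ on $X\times M'$ \cite{HT}.
\item $\sh U=\pi_*\sh S$ for a graded sheaf $\sh S$ on $\Sigma\times_BM'$,
on which $y$ acts as $\varphi$. It identifies $M'^\circ$ with the relative
compactified Jacobian $\Jb^\delta$ of $\Sigma^\circ/B^\circ$, for a suitable
degree $\delta$ \cite{BNR}.
\end{enumerate}
The compactified Jacobian $\Jb^1$ is likewise an open set in a moduli space
of stable trace-free Higgs bundles, so it too is smooth.
\end{para}

\begin{defn}
Let $\Psi'\colon\mathbf D^b(\Sigma)\to\mathbf D^b(M')$ be the integral
transform with kernel $\sh S$, and put $\Psi=\mathbf L\iota^*\circ\Psi'$. We
use the same letters after taking the product with $\A^1$, and write
$\Psi_b$ for the transform from $C_b$ to $M_b$.
\end{defn}

\subsection{The Abel map}

Let $\sh I_p$ be the ideal of a point $p\in C_b$, and consider
\[
j\colon\Sigma^\circ\times J\to\Jb^1,\qquad
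(p,\xi)\mapsto\sh I_p^\vee\otimes\pi^*\xi .
\]

\begin{pro}\label{pro:abel}
The map $j$ is a closed immersion. Its normal bundle along
$\Sigma^\circ\times\{0\}$ is the restriction of a graded vector bundle
$\sh N$ on $\Sigma$ which is generated in degrees $\geq1$.
\end{pro}

\begin{proof}
The bundle $F=\pi_*\sh I_p^\vee$ contains
$\pi_*\sh O_{C_b}=\bigoplus_{i=0}^{n-1}K^{-i}$ with colength one. The
summand $\sh O_X$ is saturated in $F$. Otherwise $\sh I_p^\vee$ would
contain some $\pi^*\sh O_X(x)$, in which $\sh O_{C_b}$ has colength
$n\geq2$. Every line subsheaf of $F/\sh O_X$ has degree at most $3-2g<0$.
Hence $\sh O_X$ is the only line subbundle of degree $0$ in $F$, and it has
no infinitesimal deformations inside $F$.

It follows that $\xi$ is recovered from $j(p,\xi)$, also to first order.
The map $p\mapsto\sh I_p^\vee$ is a closed immersion \cite[Theorem 8.8]{AK}.
Thus the proper map $j$ is injective on points and on tangent vectors.

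At a smooth point $p$ of $C_b$ the normal space is
$H^1(\sh O_{C_b})/(T_pC_b+H^1(\sh O_X))$. Over such points the normal bundle
is therefore the cokernel $\sh N$ of the map
\[
\omega_{\Sigma/B}^{-1}\longrightarrow
\bigoplus_{i=1}^{n-1}H^1(X,K^{-i})\otimes\sh O_\Sigma(-i)
\]
which is dual to the evaluation $(a_2,\dots,a_n)\mapsto\sum a_iy^{n-i}$ of
differentials. This evaluation is surjective on all of $\Sigma$, so $\sh N$
is locally free there. The singular points of the fibres have codimension at
least $2$ in $\Sigma^\circ$, and the identification extends across them.
\end{proof}

\begin{para}\label{par:mukai}
Suppose $C_b$ is smooth. Then $M_b$ is a torsor under the Prym variety,
whose dual is $\Pic^0(C_b)/\pi^*J$. For $p\in C_b$ let $\sh S_p$ be the line
bundle $\sh S|_{p\times M_b}$. The class of $\sh S_p\otimes\sh S_q^{-1}$ in
the dual is that of $p-q$. By \pref{pro:abel}, $p\mapsto\sh S_p$ is a closed
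immersion of $C_b$ into $\Pic(M_b)$.

Call a bundle on $M_b$ \emph{homogeneous} if it is an iterated extension of
line bundles algebraically equivalent to $\sh S_p$. By Mukai \cite{Mu}, the
Fourier transform is an exact equivalence between such bundles and sheaves
of finite length on the corresponding component of $\Pic(M_b)$. A bundle $V$
is homogeneous if and only if $H^\bullet(V\otimes L^{-1})\neq0$ for only
finitely many $L$ in that component, and these $L$ form the support of the
associated sheaf. In particular homogeneity is an open condition.
\end{para}

\begin{lem}\label{lem:fibre}
Let $C_b$ be smooth and let $\sh G$ be a sheaf of finite length on it. Then
$V=\Psi_b(\sh G)$ is semistable. Every saturated subsheaf $W\subset V$ of
the same slope is the subbundle $\Psi_b(\sh G_1)$ for a unique
$\sh G_1\subset\sh G$.
\end{lem}

\begin{proof}
After a twist, $V$ has a filtration $(V_i)$ with quotients in $\Pic^0$, so
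it is semistable of degree $0$. The bundle $\bigwedge^{\rk W}V$ has such a
filtration too. Hence $\det W$ maps non-trivially to one of its graded
pieces. Both line bundles have degree $0$, so this map is an isomorphism.
Thus $W$ is a subbundle and $\det W\in\Pic^0$.

The same applies to each $W\cap V_i$, which is also saturated of degree $0$.
So $W$ is homogeneous, and \pref{par:mukai} applies.
\end{proof}

The lemma holds equally at geometric points of $B$.

\subsection{Extensions of transforms}

We use the following theorem of Arinkin \cite[Theorems A and C]{Ar}. For the
form with families and arbitrary degrees see \cite{MSY}.

\begin{thm}\label{thm:arinkin}
For a flat projective family of integral curves with planar singularities
there is a twisted Poincar\'e sheaf $\sh P$ on the fibre product of $\Jb^1$
and $\Jb^\delta$, compatible with base change. It is flat over each factor,
with maximal Cohen--Macaulay fibres, and on pairs of line bundles it is the
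Deligne pairing. The integral transform $\Phi$ with kernel $\sh P$ is an
equivalence of twisted bounded derived categories.
\end{thm}

The twists are powers of the obstructions to universal sheaves. In our case
the twist on $\Jb^\delta$ is trivialised by $\sh S$, and the twist on
$\Jb^1$ is trivialised along $j$ by the family that defines $j$. Being
canonical, $\sh P$ is $\Gm$-equivariant.

\begin{pro}\label{pro:ext}
Let $T$ be a point or $\A^1$. Let $\sh G,\sh G'$ be graded coherent sheaves
on $\Sigma\times T$, generated in degree $0$, with locally free resolutions
of length one. Then for $k\leq0$ and $i\leq1$ the map
\[
\Psi\colon\Ext^i_{\Sigma\times T}(\sh G,\sh G')_k\longrightarrow
\Ext^i_{M^\circ\times T}(\Psi\sh G,\Psi\sh G')_k
\]
is bijective.
\end{pro}

\begin{proof}
We omit $T$ from the notation.

\emph{Step 1.} For a smooth point $p$ and a line bundle $L$ on $C_b$, the
Deligne pairing satisfies
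\[
\langle\sh O(p)\otimes\pi^*\xi,L\rangle
 =L_p\otimes\langle\xi,\operatorname{Nm}L\rangle .
\]
Hence
\[
(j\times1)^*\sh P\cong\sh S\otimes(1\times\det)^*\sh Q,
\]
where $\sh Q$ is a Poincar\'e bundle on $J\times\Pic^d(X)$ which is trivial
on $0\times\Pic^d(X)$. Indeed, both sides are maximal Cohen--Macaulay, and
they agree outside codimension $2$.

Put $\Lambda=\sh Q^{-1}|_{J\times\Delta}$. The transform with kernel $\sh Q$
takes $\sh O_0$ to $\sh O$ and $\Lambda$ to $\sh O_\Delta[-g]$. So over
$B^\circ$
\[
\Phi j_*(\sh G\boxtimes\sh O_0)=\Psi'\sh G,\qquad
\Phi j_*(\sh G'\boxtimes\Lambda)[g]=\iota_*\Psi\sh G' .
\]
Adjunction and \pref{thm:arinkin} now give
\[
\mathbf R\!\Hom_{M^\circ}(\Psi\sh G,\Psi\sh G')=
\mathbf R\!\Hom_{\Sigma^\circ\times J}
\bigl(\mathbf Lj^*j_*(\sh G\boxtimes\sh O_0),\,\sh G'\boxtimes\Lambda[g]\bigr).
\]

\emph{Step 2.} By \pref{pro:abel}, the first argument on the right has
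cohomology $(\sh G\otimes\bigwedge^q\sh N^\vee)\boxtimes\sh O_0$ in degree
$-q$. Also $\mathbf R\!\Hom_J(\sh O_0,\Lambda[g])=\C$, with trivial
$\Gm$-action. We obtain a graded spectral sequence
\[
E_2^{pq}=\Ext^p_{\Sigma^\circ}\bigl(\sh G,\sh G'\otimes
 {\textstyle\bigwedge^q}\sh N\bigr)
\Longrightarrow\Ext^{p+q}_{M^\circ}(\Psi\sh G,\Psi\sh G').
\]
A generator of $\Hom(\sh O_0,\Lambda[g])$ transforms to a non-zero multiple
of the restriction map $\sh O\to\sh O_\Delta$. So the edge map on $E_2^{p0}$
is $\Psi$, up to a non-zero scalar.

\emph{Step 3.} The sheaves $\sh G'\otimes\bigwedge^q\sh N$ have projective
dimension at most one on the smooth variety $\Sigma$. By \pref{lem:codim}
their local cohomology along $\Sigma\setminus\Sigma^\circ$ vanishes in
degrees $<4$. For $p\leq2$ we may therefore replace $\Sigma^\circ$ by
$\Sigma$ in $E_2^{pq}$.

As $\sh A$-modules, $\sh G$ is generated in degree $0$, while
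$\sh G'\otimes\sh N$ vanishes in degrees $\leq0$. Thus $(E_2^{01})_k=0$ for
$k\leq0$. The exact sequence of low-degree terms finishes the proof.
\end{proof}

\section{Transforms of Higgs bundles}

\subsection{Definitions and basic properties}

\begin{para}
The compactification of $M$ is the quotient stack
\[
\Mb=\bigl[\bigl((M\times\A^1)\setminus(h^{-1}(0)\times0)\bigr)/\Gm\bigr].
\]
It is a smooth Deligne--Mumford stack with projective coarse space
\cite{Ha,Si2,dC}. Sheaves on $\Mb$ are graded sheaves on the displayed open
set. The Hitchin map extends to a map from $\Mb$ to the weighted projective
space $\overline B$ of $B\times\A^1$. The divisor $D=\{t=0\}$ is
irreducible, its complement is $M$, and its class $H=c_1(\sh O(1))$ is
pulled back from an ample class on $\overline B$.
\end{para}

\begin{defn}
For a Higgs bundle $\E=(E,\theta)$ define a graded sheaf $\sh R(\E)$ on
$\Sigma\times\A^1$ by
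\[
0\to E(-1)\xrightarrow{\;y+t\theta\;}E\otimes K\to\sh R(\E)\to0 .
\]
The first map is injective, also after setting $t=0$. Let $\F(\E)$ be the
complex on $\Mb$ given by $\Psi(\sh R(\E))$. Explicitly, it is the derived
direct image along $X$ of
\[
E\otimes\sh U(-1)\xrightarrow{\;t\theta\otimes1+1\otimes\varphi\;}
E\otimes\sh U\otimes K,
\]
placed in degrees $-1$ and $0$. The \emph{total Fourier transform} of $\E$
is the sheaf $\TF(\E)=\sh H^0(\F(\E))$.
\end{defn}

\begin{para}
Let $Z_\E\subset B\times\A^1$ be the closed set of $(b,t)$ for which $C_b$
shares a component with the curve $\det(y+t\theta)=0$. Its part over
$B^\circ$ consists of finitely many $\Gm$-orbits, all with $t\neq0$. So
$Z_\E$ has codimension at least $5$, and so has its preimage in $\Mb$. Write
$\Gamma\subset S$ for the curve $\det(y+\theta)=0$.
\end{para}

\begin{pro}\label{pro:basic}
Let $\E$ have rank $r$ and degree $e$.
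\begin{enumerate}
\item $\F(\E)$ is perfect of amplitude $[-1,1]$. Away from $Z_\E$ it is a
vector bundle of rank $rn(2g-2)$, homogeneous on each fibre $M_b$ with $C_b$
smooth.
\item $\TF(\E)$ is reflexive.
\item $c_1(\TF(\E))=rc+neH$ for a class $c$ independent of $\E$.
\end{enumerate}
\end{pro}

\begin{proof}
The amplitude is clear from the definition. Away from $Z_\E$ the
differential is injective on each copy of $X$, with cokernel of length
$rn(2g-2)$. Moreover $\sh R(\E)$ has finite length on $C_b$. This gives (1).

Locally write $\F(\E)$ as a complex $P^{-1}\to P^0\to P^1$ of free modules.
The cokernel of the first map has projective dimension at most one and is
locally free outside codimension $5$, so it is reflexive. Hence so is the
kernel of its map to $P^1$, which proves (2).

The class of $\F(\E)$ in $K$-theory depends only on $[E]\in K(X)$, and it is
additive. The class of a point $x$ contributes $[\sh U_x]-[\sh U_x(-1)]$,
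whose first Chern class is $nH$. This proves (3).
\end{proof}

\subsection{Invertibility and the essential image}

For Higgs bundles, $\Ext^i(\E,\E')$ is the hypercohomology of
\[
\sh Hom(E,E')\to\sh Hom(E,E')\otimes K,\qquad f\mapsto f\theta-\theta'f .
\]

\begin{thm}\label{thm:ext}
For all Higgs bundles $\E,\E'$ the map
\[
\Ext^i(\E,\E')\to\Ext^i_{\Mb}(\F(\E),\F(\E'))
\]
is bijective for $i\leq1$. The functor $\TF$ is fully faithful.
\end{thm}

\begin{proof}
By \pref{par:sigma} we have $\sh R(\E')_0=E'\otimes K$ and
$\sh R(\E')_1=(E'\otimes K)t$, with $y$ acting as $-t\theta'$. Map the
resolution of $\sh R(\E)$ into $\sh R(\E')$ and take the part of degree $0$.
The result is the complex displayed above. Hence $\sh R$ induces
isomorphisms
\[
\Ext^i(\E,\E')\cong\Ext^i_{\Sigma\times\A^1}(\sh R(\E),\sh R(\E'))_0 .
\]
Now \pref{pro:ext} proves the first claim with $\Mb^\circ$ in place of
$\Mb$.

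The complex $\mathbf R\sh Hom(\F(\E),\F(\E'))$ has amplitude $[-2,2]$. Its
cohomology with supports in a closed set of codimension at least $5$
therefore vanishes in degrees $\leq2$. So removing such a set does not
change $\Ext^i$ for $i\leq1$. Applied to $\Mb\setminus\Mb^\circ$, this gives
the first claim. Applied to the preimage of $Z_\E\cup Z_{\E'}$, it gives the
second, because the transforms are reflexive.
\end{proof}

The restriction of $\TF(E,\theta)$ to $D^\circ$ is a vector bundle which
does not depend on $\theta$. We denote it by $E_\infty$.

\begin{thm}\label{thm:image}
Let $\sh F$ be a reflexive sheaf on $\Mb$, locally free along $D^\circ$, and
let $E$ be a vector bundle on $X$. Every isomorphism
$E_\infty\cong\sh F|_{D^\circ}$ extends to an isomorphism
$\TF(E,\theta)\cong\sh F$ for a unique Higgs field $\theta$.
\end{thm}

\begin{proof}
We work with graded sheaves on $M^\circ\times\A^1$.

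\emph{Step 1.} We have $E_\infty=\Psi(\sh R_\infty)$, where $\sh R_\infty$
is the cokernel of $y\colon E(-1)\to E\otimes K$ on $\Sigma$. Put
$\sh A'=\sh A/(y)$. The resolution gives
\[
\Ext^1_\Sigma(\sh R_\infty,\sh R_\infty)_k\cong
H^1(\sh End\,E\otimes\sh A'_k)\oplus
H^0(\sh End\,E\otimes K\otimes\sh A'_{k+1}).
\]
By \pref{pro:ext},
\[
H^1(M^\circ,\sh End\,E_\infty)_{-k}=
\begin{cases}
H^0(X,\sh End\,E\otimes K)&k=1,\\
0&k\geq2 .
\end{cases}
\]
Two graded extensions of a given bundle from modulus $t^k$ to modulus
$t^{k+1}$ differ by an element of this group. For $k=1$, the presentation
$y+t\theta$ shows that $\TF(E,\theta)$ has class $\theta$, up to a fixed
sign. So there is exactly one $\theta$ for which the given isomorphism
extends modulo $t^2$. It then extends successively modulo every $t^k$.

\emph{Step 2.} Let $\sh H=h_*\sh Hom(\TF(E,\theta),\sh F)$ on
$B^\circ\times\A^1$. By the theorem on formal functions, Step 1 gives a
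section of degree $0$ of the $t$-adic completion of $\sh H$.

The sheaf $\sh H$ is reflexive, being the direct image of a reflexive sheaf
under a proper flat map. It extends to a reflexive graded module over
$\C[B][t]$, and such a module is the kernel of a map between graded free
modules of finite rank. Formal functions along $B^\circ\times0$ lie in
$\C[B][[t]]$, and the homogeneous ones are polynomials. Our formal section
is therefore algebraic. It is a morphism $u\colon\TF(E,\theta)\to\sh F$ over
$\Mb^\circ$ which is invertible along $D^\circ$.

\emph{Step 3.} Suppose that $\det u$ vanishes on a divisor. Its image in
$B^\circ\times\A^1$ is closed, invariant and disjoint from $t=0$. By
flatness of $h$ it is a hypersurface, so it is given by a homogeneous
polynomial $f(b,t)$ of positive degree. But $f(b,0)$ has no zero on
$B^\circ$, so it is a non-zero constant by \pref{lem:codim}. This is
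impossible. Hence $u$ is an isomorphism in codimension one, and by
reflexivity it extends to an isomorphism on $\Mb$.
\end{proof}

\subsection{Stability}

\begin{para}
By \pref{par:moduli}, $\Pic(\Mb)\otimes\mathbf Q$ has a basis consisting of
an ample class $L$ and of $H$. Write $c_1(\sh W)=a(\sh W)L+a'(\sh W)H$. The
slope for the polarisation $L+mH$ is a positive multiple of
\[
\mu_\varepsilon(\sh W)=\frac{a(\sh W)+\varepsilon a'(\sh W)}{\rk\sh W},
\qquad
\varepsilon=\frac{H\cdot(L+mH)^{2\beta-1}}{L\cdot(L+mH)^{2\beta-1}}>0 .
\]
Since $H^{\beta+1}=0$ and $H^\beta L^\beta>0$, we have $\varepsilon\to0$ as
$m\to\infty$. The limit $\mu_0$ is a positive multiple of the slope on a
general Hitchin fibre.
\end{para}

\begin{thm}\label{thm:stable}
For all large $m$, the sheaf $\TF(\E)$ is slope-stable (resp.\
slope-semistable) with respect to $L+mH$ if and only if $\E$ is stable
(resp.\ semistable). The bound on $m$ is uniform in families of finite type.
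\end{thm}

\begin{proof}
Put $\sh V=\TF(\E)$. A Higgs subbundle $\E_1\subset\E$ gives a subsheaf
$\TF(\E_1)\subset\sh V$. By \pref{pro:basic},
\begin{equation*}
\mu_\varepsilon(\TF(\E_1))-\mu_\varepsilon(\sh V)
=\frac{\varepsilon}{2g-2}\bigl(\mu(E_1)-\mu(E)\bigr).\tag{$*$}
\end{equation*}
This proves the ``only if'' part. For the converse, let
$\sh W\subset\sh V$ be a proper non-zero saturated subsheaf.

\emph{Step 1.} By \pref{lem:fibre}, $\mu_0(\sh W)\leq\mu_0(\sh V)$. Suppose
that the inequality is strict. The difference is then at least some $\eta>0$
depending only on $\rk\sh V$, since $a$ takes values in a discrete group.
For one fixed polarisation, with parameter $\varepsilon_0$, we have
$\mu_{\varepsilon_0}(\sh W)-\mu_{\varepsilon_0}(\sh V)\leq\kappa$, where
$\kappa$ is independent of $\sh W$ and uniform in families of finite type.
Thus
\[
\mu_\varepsilon(\sh W)-\mu_\varepsilon(\sh V)\leq
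-(1-\varepsilon/\varepsilon_0)\eta+(\varepsilon/\varepsilon_0)\kappa<0
\]
for uniformly small $\varepsilon$. From now on assume that
$\mu_0(\sh W)=\mu_0(\sh V)$.

\emph{Step 2.} We construct a Higgs subbundle from $\sh W$. Choose
$b'\in H^0(K^n)\subset B$ with simple zeros, so that $C_{b'}$ is smooth. For
general $b$ the line $\ell=\{b+ub'\}\times\{1\}$ has the following
properties.
\begin{enumerate}
\item It does not meet $Z_\E$.
\item It meets the open set over which the spectral curve is smooth and
$\sh V/\sh W$ is flat with torsion-free fibres.
\item The sections $\chi_b$ and $b'$ have no common zero on $\Gamma$.
\end{enumerate}
By (3), the function $u=-\chi_b/b'$ is non-constant on every component of
$\Gamma$. So the restriction of $\sh R(\E)$ over the generic point of $\ell$
is the generic fibre of $E\otimes K$, with $y$ acting as $-\theta$. Its
subsheaves are the $\theta$-invariant $\C(X)$-subspaces.

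Apply \pref{lem:fibre} at the geometric generic point of $\ell$. The
subsheaf obtained is unique, so it descends to $\C(u)$. It defines a proper
non-zero Higgs subbundle $\E_1\subset\E$. The sheaves $\sh W$ and
$\TF(\E_1)$ restrict to the same subbundle on the whole Hitchin fibre over
the generic point of $\ell$. In particular they have the same rank, and
$a(\sh W)=a(\TF(\E_1))$.

\emph{Step 3.} The closure of $\ell$ in $\overline B$ is obtained by adding
the point $(b',0)$, so it also avoids $Z_\E$. Choose a smooth complete curve
$Y$ and a map $f\colon Y\to\Mb$ which covers this closure. Then
$\deg f^*H>0$.

The transforms of $\E_1$, $\E$ and $\E/\E_1$ are vector bundles near $f(Y)$,
so $f^*\TF(\E_1)$ is a subbundle of $f^*\sh V$. By Step 2, the natural map
\[
f^*\det\sh W\to{\textstyle\bigwedge^{\rk\sh W}}f^*\sh V
\]
is non-zero and has image in $f^*\det\TF(\E_1)$. Comparing degrees gives
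$a'(\sh W)\leq a'(\TF(\E_1))$. Hence
$\mu_\varepsilon(\sh W)\leq\mu_\varepsilon(\TF(\E_1))$ for every
$\varepsilon>0$, and $(*)$ completes the proof.
\end{proof}

\subsection{Reciprocity}

\begin{defn}
A sheaf on $\Mb$ is \emph{flat at infinity} if there is a $b$ with $C_b$
smooth such that the sheaf is locally free along $M_b\times\{0\}$ and
restricts there to a homogeneous bundle.
\end{defn}

By \pref{par:mukai} this is an open condition in flat families. By
\pref{pro:basic} all transforms satisfy it.

\begin{para}\label{par:setup}
Fix $r$ and $e$. The semistable Higgs bundles of rank $r$ and degree $e$
form a bounded family, and the stable ones have a smooth moduli space
$\mathrm{Higgs}^s(r,e)$ \cite{Ni}.

Tensoring $\sh U$ with a line bundle on $X$ changes $\Delta$ but not $\Mb$.
By doing so we arrange that $H^1(X,E\otimes F\otimes K)=0$ for all these
Higgs bundles and all $(F,\varphi)\in M$. Then $\F(\E)$ has amplitude
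$[-1,0]$ and injective differential. So $\F(\E)=\TF(\E)$, and families of
semistable Higgs bundles give flat families of sheaves.

Choose $m$ so large that \pref{thm:stable} holds for all of them. Let
$\mathfrak M$ be the moduli space of slope-stable sheaves on $(\Mb,L+mH)$
with the numerical class of their transforms; see \cite{Nir} for its
construction on a projective stack. Let
$\mathfrak M^\flat\subset\mathfrak M$ be the open subscheme of sheaves that
are flat at infinity.
\end{para}

\begin{thm}\label{thm:main}
The total Fourier transform is an open and closed immersion
\[
\TF\colon\mathrm{Higgs}^s(r,e)\longrightarrow\mathfrak M^\flat .
\]
\end{thm}

\begin{proof}
\emph{Step 1.} The morphism exists by \pref{par:setup}. By \pref{thm:ext} it
is injective, and it is bijective on tangent spaces. Its source is smooth,
so it is \'etale, and hence an open immersion.

\emph{Step 2.} To prove that the image is closed, let $R$ be a discrete
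valuation ring with residue field $\C$. Let $\sh F$ be a flat family over
$R$ with generic fibre $\TF(\E_\eta)$, where $\E_\eta$ is stable, and with
special fibre $\sh F_0\in\mathfrak M^\flat$. Write
\[
Q=\det(y+t\theta_\eta)=y^r+q_1ty^{r-1}+\dots+q_rt^r .
\]
We claim that $q_i\in H^0(K^i)\otimes R$ for all $i$.

Choose $b_0$ as in the definition of flatness at infinity for $\sh F_0$.
Over a neighbourhood of $(b_0,0,0)$ in
$B\times\A^1\times\operatorname{Spec}R$, the curves $C_b$ are smooth and
$\sh F$ is locally free. Over this neighbourhood consider the closed set
\[
\Xi=\bigl\{(p,b,t,s):p\in C_b,\
H^\bullet(M_b\times\{t\},\sh F_s\otimes\sh S_p^{-1})\neq0\bigr\}.
\]
By \pref{par:mukai}, its fibre over $(b_0,0,0)$ is finite. For the same
reason, over the generic point of $R$ it contains the part of the divisor
$Q=0$ lying away from $Z_{\E_\eta}$. That part is dense in the divisor, so
$\Xi$ contains the closure of the divisor.

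Suppose the claim is false. Multiply $Q$ by the least power of a uniformiser
that makes all coefficients integral, and call the result $Q'$. Its
reduction is non-zero on the integral scheme $\Sigma\times\A^1$, so the
closure just mentioned is $\{Q'=0\}$. The coefficient of $y^r$ in $Q'$
reduces to zero, so the reduction is divisible by $t$. Thus the fibre of
$\Xi$ over $(b_0,0,0)$ is the whole curve $C_{b_0}$. This contradiction
proves the claim.

\emph{Step 3.} By the properness of the Hitchin map \cite{Ni}, after a
finite extension of $R$ the bundle $\E_\eta$ extends to a family with
semistable special fibre $\E_0$. Then $\TF(\E_0)$ is a second flat limit of
$\TF(\E_\eta)$, and it is slope-semistable by \pref{thm:stable}.

Semicontinuity gives a non-zero map $\sh F_0\to\TF(\E_0)$. It is injective,
because $\sh F_0$ is stable of the same slope. It is surjective, because the
two sheaves have the same numerical class. Finally $\E_0$ is stable, again
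by \pref{thm:stable}. So $\sh F_0$ lies in the image.
\end{proof}

\subsection{Holonomy}

We return to an arbitrary normalisation of $\sh U$.

\begin{thm}\label{thm:holonomy}
Let $n\geq3$, let $\E$ have integral spectral curve, and put
$N=\rk\TF(\E)$. For every Hermitian metric on $\TF(\E)$ over the part of $M$
away from $Z_\E$, the holonomy group of the Chern connection has dense image
in $\mathrm{PU}(N)$.
\end{thm}

\begin{proof}
\emph{Step 1.} As $n\geq3$, the bundle $K^n$ is very ample and $K^{n-1}$ is
globally generated. So the sections $a_{n-1}y+a_n$ already embed $S$ in a
projective space. Hence so does the linear system spanned by the $\chi_b$,
and the curves $C_b$ form a dense open set of hyperplane sections.

For general $b$ the intersection $C_b\cap\Gamma$ consists of distinct points
$p_1,\dots,p_N$. Their monodromy group is the symmetric group
\cite[Ch.~III, \S1]{ACGH}, and
\[
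\sh End(\TF(\E))|_{M_b}=\sh O^N\oplus\bigoplus_{i\neq k}L_{ik},\qquad
L_{ik}=\sh S_{p_i}\otimes\sh S_{p_k}^{-1}.
\]

The tangent line to $\Gamma$ at a general point misses the singular points
of $\Gamma$. It is not vertical, so it meets $S$ in a finite set. By
Bertini's theorem, a general hyperplane containing it cuts out a smooth
curve $C_{b_0}$. This curve is tangent to $\Gamma$ and meets it only at
smooth points.

The vectors $(k_i)$ of sum zero for which $\bigotimes\sh S_{p_i}^{k_i}$ is
trivial for all general $b$ form a lattice invariant under the symmetric
group. If this lattice were non-zero, all the $L_{ik}$ would be torsion of a
fixed order. But one of them tends to the trivial bundle as $b\to b_0$, and
it is non-trivial nearby by \pref{par:mukai}. So the lattice is zero. In
particular, for very general $b$ the $L_{ik}$ are distinct and not torsion.

\emph{Step 2.} Let $G\subset\mathrm{PGL}_N$ be the Zariski closure of the
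holonomy. It is reductive, so a $G$-submodule of $\mathfrak{sl}_N$ gives a
parallel holomorphic direct summand of $\sh End(\TF(\E))$. By Step 1, on a
general fibre such a summand either contains all the $L_{ik}$ or lies in the
diagonal part $\sh O^N$.

Suppose that $\mathfrak{sl}_N$ is reducible. Then some non-zero trace-free
summand is diagonal. The unital algebra it generates is parallel. On a
general fibre it is a subalgebra of $\C^N$ invariant under the symmetric
group and larger than $\C$, so it is $\C^N$. Being parallel, it has reduced
fibres everywhere.

Near $b_0$, however, the transform is the direct image of a line bundle
under the finite flat cover with fibres $C_b\cap\Gamma$. The algebras
$\sh O_{C_b\cap\Gamma}$ therefore form a subbundle of $\sh End(\TF(\E))$. It
agrees with our parallel algebra generically, hence also at $b_0$, where it
is not reduced. This is a contradiction.

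So $\mathfrak{sl}_N$ is irreducible, and the Lie algebra of $G$ is $0$ or
$\mathfrak{sl}_N$. If $G$ were finite, the $L_{ik}$ would be torsion. Hence
$G=\mathrm{PGL}_N$.
\end{proof}

\begin{rem}
This proof uses only smooth spectral curves and the bundle
$\sh End(\TF(\E))$, which is defined even when there is no universal bundle.
It is therefore valid also for $d=0$. It then applies to the
hyperholomorphic connections of Franco and Jardim \cite{FJ} and, taking
$\E=(\sh O_X,0)$, to Hitchin's Dirac--Higgs bundle \cite{HiD} in rank
$n\geq3$.
\end{rem}

\end{document}
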